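\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vp}{\varphi}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Partial traces of the curvature operator of the second kind]{Partial traces of the curvature operator of the second kind on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiaolong Li's theorems on K\"ahler manifolds with $\alpha$-nonnegative curvature operator of the second kind. Li's four curvature thresholds are terms of one arithmetic progression, and all four theorems follow from one upper bound for partial traces, valid for every algebraic curvature tensor. As a by-product, a closed K\"ahler manifold of complex dimension $m$ with $\frac12(m+1)(3m-2)$-positive curvature operator of the second kind has the rational cohomology of $\CP^m$. This constant is sharp for even $m$.
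\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold $(M^n,g)$ defines a symmetric bilinear form
\begin{equation}\label{eq form}
\Rb(\vp,\psi)=\sum_{i,j,k,l=1}^n R_{ijkl}\vp_{il}\psi_{jk}
\end{equation}
on symmetric two-tensors. Its restriction $\Ro$ to the traceless ones is the \emph{curvature operator of the second kind}. One calls $\Ro$ $\alpha$-nonnegative if its $\alpha$ smallest eigenvalues have nonnegative sum, where $\alpha$ need not be an integer (see Definition \ref{def alpha}). Such conditions have been much studied since the solution of Nishikawa's conjecture \cite{Nis86} by Cao, Gursky, and Tran \cite{CGT23} and by Li \cite{Li21}.

On K\"ahler manifolds these conditions are very restrictive. Bourguignon and Karcher \cite{BK78} found the spectrum of $\Ro$ on $\CP^m$, which shows that it is $\alpha$-nonnegative only for $\alpha\geq\frac32(m^2-1)$. Flatness theorems for smaller $\alpha$ were obtained by Li \cite{Li21} and by Nienhaus, Petersen, Wink, and Wylie \cite{NPWW23}. Li \cite{Li23} then proved the sharp result. All manifolds below are connected.

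\begin{theorem}[{\cite[Theorem 1.2]{Li23}}]\label{thm flat}
Let $M$ be a K\"ahler manifold of complex dimension $m\geq2$ on which $\Ro$ is $\alpha$-nonnegative (respectively, $\alpha$-nonpositive). If $\alpha=\frac32(m^2-1)$, then the holomorphic sectional curvature of $M$ is a nonnegative (respectively, nonpositive) constant. If $\alpha<\frac32(m^2-1)$, then $M$ is flat.
\end{theorem}

The same paper treats three larger thresholds,
\[
\alpha_m=\frac{3m^3-m+2}{2m},\qquad
\beta_m=\frac{3m^3+2m^2-3m-2}{2m},\qquad
\gamma_m=\frac{3m^2+2m-1}{2}.
\]

\begin{theorem}[{\cite[Theorems 1.6, 1.8, and 1.9]{Li23}}]\label{thm closed}
Let $M$ be a closed K\"ahler manifold of complex dimension $m\geq2$. If $\Ro$ is $\alpha_m$-positive, then $M$ is biholomorphic to $\CP^m$. If $\Ro$ is $\beta_m$-positive or $\gamma_m$-positive, then $h^{p,0}=0$ for $1\leq p\leq m$, and $M$ is simply connected and projective.
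\end{theorem}

Both theorems rest on the following pointwise statement. For a unit vector $X$, we write $H(X)=R(X,JX,X,JX)$ for the holomorphic sectional curvature and $\Ric^\perp(X,X)=\Ric(X,X)-H(X)$ for the orthogonal Ricci curvature.

\begin{theorem}[{\cite[Theorem 1.10 and Proposition 5.1]{Li23}}]\label{thm main}
Let $R$ be a K\"ahler algebraic curvature operator in complex dimension $m\geq2$.
\begin{enumerate}
\item If $\Ro$ is $\frac32(m^2-1)$-nonnegative, then $H$ is a nonnegative constant. If $\Ro$ is $\alpha$-nonnegative for some $\alpha<\frac32(m^2-1)$, then $R=0$.
\item If $\Ro$ is $\alpha_m$-nonnegative, then $H$ and the orthogonal bisectional curvature are nonnegative.
\item If $\Ro$ is $\beta_m$-nonnegative, then $\Ric^\perp$ is nonnegative.
\item If $\Ro$ is $\gamma_m$-nonnegative, then $2\Ric(X,X)-H(X)$ is nonnegative for all unit vectors $X$.
\end{enumerate}
In all parts, ``nonnegative'' may be replaced throughout by ``nonpositive''. In parts (2)--(4), it may also be replaced by ``positive'' or by ``negative''.
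\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm main}. The proof in \cite{Li23} tests $\Ro$ on the eigentensors of a model space, starting from the bottom of the spectrum. It uses the models $\CP^m$, $\CP^{m-1}\times\CP^1$, and $\CP^{m-1}\times\C$, two full bases of the traceless symmetric two-tensors, and five separate weighted estimates.

We start from the top of the spectrum instead. The trace of $\Ro$ is a multiple of the scalar curvature $S$, so the hypothesis is an upper bound for the largest eigenvalues. Put
\begin{equation}\label{eq Ak}
A_k=\frac32(m^2-1)+\frac{m+1}{2m}\,k .
\end{equation}
If $\Ro$ is $A_k$-nonnegative, this bound shows that any $m(m+1)-k$ diagonal entries of $\Ro$ add up to at most $S$. On the other hand, the K\"ahler condition provides $m(m+1)$ diagonal entries which are bisectional curvatures, up to a factor, and which add up to exactly $S$. Hence any $k$ of these have nonnegative sum. Since
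\begin{equation}\label{eq constants}
\tfrac32(m^2-1)=A_0,\qquad \alpha_m=A_2,\qquad \beta_m=A_{2m-2},\qquad \gamma_m=A_{2m},
\end{equation}
parts (2)--(4) are read off by choosing the $k$ entries, and part (1) is the case of equality. The argument needs no model space and no full basis of traceless tensors.

Several ingredients are taken from earlier work, and we reprove them here. The trace formula \eqref{eq trace} is from \cite{Li21}. The $m(m+1)$ tensors and their diagonal entries appear in \cite[Section 4]{Li23}. The concavity step in Lemma \ref{lemma top} is a form of \cite[Lemma 5.1]{Li23}, and is related to the weight principle of Nienhaus, Petersen, and Wink \cite{NPW23}. For part (1) alone, our argument is the complementary form of Li's, which was also used in \cite{Li24}. Dai, Fu, and Lu \cite{DFL26} recently summed the same entries as we do to obtain the conclusions of (3) and (4) from hypotheses on the Calabi curvature operator. What we add is the single estimate, Proposition \ref{prop key}, which replaces the case-by-case arguments. It also links the two operators.

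\begin{theorem}\label{thm Calabi}
Let $M$ be a K\"ahler manifold of complex dimension $m\geq2$.
\begin{enumerate}
\item If $\Ro$ is $A_k$-nonnegative (respectively, $A_k$-positive) for an integer $2\leq k<m(m+1)$, then the Calabi curvature operator is $\frac k2$-nonnegative (respectively, $\frac k2$-positive).
\item If $M$ is closed and $\Ro$ is $\frac12(m+1)(3m-2)$-positive, then $M$ has the rational cohomology of $\CP^m$. For even $m$, this constant cannot be increased.
\end{enumerate}
\end{theorem}

Section 2 sets up notation, Section 3 computes the diagonal entries, and Section 4 proves the estimate. Theorems \ref{thm flat}--\ref{thm main} are deduced in Sections 5 and 6. Section 7, which is not needed for them, proves Theorem \ref{thm Calabi}.

\section{Preliminaries}

\subsection{Notation and Conventions}
Let $(V,g)$ be a Euclidean vector space of dimension $n\geq4$. The space $S^2(V)$ of symmetric two-tensors carries the inner product $\langle\vp,\psi\rangle=\sum\vp_{ij}\psi_{ij}$. Its traceless part $S^2_0(V)$ has dimension $N=\frac12(n-1)(n+2)$. We write $u\odot v=u\otimes v+v\otimes u$. For an orthonormal basis $\{v_a\}$ of $V$, the tensors $v_a\odot v_b$ with $a\leq b$ form an orthogonal basis of $S^2(V)$. Their squared length is $2$ if $a<b$ and $4$ if $a=b$.

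Throughout, $R$ is an algebraic curvature operator on $V$, that is, a four-tensor with the usual symmetries including the first Bianchi identity. The sign is such that $R(X,Y,X,Y)\geq0$ on the sphere.

\subsection{The Curvature Operator of the Second Kind}
Let $\Rb$ be given by \eqref{eq form} and let $\Ro$ be its restriction to $S^2_0(V)$. To an ordered orthonormal basis $\vp_1,\dots,\vp_N$ of $S^2_0(V)$ we attach the continuous function $F:[0,N]\to\R$ with $F(0)=0$ and slope $\Ro(\vp_a,\vp_a)$ on $[a-1,a]$. Thus $F(x)$ is the sum of the first $x$ diagonal entries, with the last one counted fractionally, and $F(N)=\tr\Ro$. In this notation, the definition in \cite{Li23} reads as follows.

\begin{definition}\label{def alpha}
Let $1\leq\alpha\leq N$. The form $\Ro$ is \emph{$\alpha$-nonnegative} (respectively, \emph{$\alpha$-positive}) if $F(\alpha)\geq0$ (respectively, $F(\alpha)>0$) for every ordered orthonormal basis. It is \emph{$\alpha$-nonpositive} (respectively, \emph{$\alpha$-negative}) if $-\Ro$ is $\alpha$-nonnegative (respectively, $\alpha$-positive).
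\end{definition}

Replacing $R$ by $-R$, we may ignore the last two conditions. We also recall that $\alpha$-nonnegativity implies $\beta$-nonnegativity for $\alpha\leq\beta\leq N$. Indeed, sorting a basis by increasing slopes raises no value of $F$ and makes $F$ convex, and then $F(\beta)\geq\frac\beta\alpha F(\alpha)$.

\subsection{K\"ahler Algebraic Curvature Operators}
Let $n=2m$ and let $J$ be an orthogonal complex structure on $V$. We call $R$ \emph{K\"ahler} if $R(X,Y,JZ,JW)=R(X,Y,Z,W)$ for all vectors. The first Bianchi identity then gives the standard formula for the bisectional curvature,
\begin{equation}\label{eq bis}
B(X,Y):=R(X,JX,Y,JY)=R(X,Y,X,Y)+R(X,JY,X,JY).
\end{equation}
The orthogonal bisectional curvature is $B(X,Y)$ for unit vectors with $X\perp Y$ and $X\perp JY$. Given an orthonormal basis $\{e_i,Je_i\}_{i=1}^m$, put $B_{ij}=B(e_i,e_j)$. By \eqref{eq bis},
\begin{equation}\label{eq Ric}
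H(e_i)=B_{ii},\qquad \Ric(e_i,e_i)=\sum_{j=1}^m B_{ij},\qquad S=2\sum_{i,j=1}^m B_{ij}.
\end{equation}

\section{Identities}

Substituting in \eqref{eq form} gives
\begin{equation}\label{eq product}
\Rb(u\odot v,x\odot y)=2R(u,x,y,v)+2R(u,y,x,v).
\end{equation}
Hence $\tr\Rb=\sum_{a<b}R(v_a,v_b,v_a,v_b)=S/2$. Since $\Rb(g,g)=-S$ and $|g|^2=n$, we get
\begin{equation}\label{eq trace}
\tr\Ro=\frac S2+\frac Sn=\frac{n+2}{2n}\,S.
\end{equation}
In particular, $S\geq0$ whenever $\Ro$ is $\alpha$-nonnegative for some $\alpha$.

\begin{lemma}\label{lemma entries}
Let $R$ be K\"ahler and let $\{e_i,Je_i\}_{i=1}^m$ be an orthonormal basis of $V$. There is an orthonormal set $\mathcal E=\{\vp_{ij},\psi_{ij}\}_{1\leq i\leq j\leq m}$ of $m(m+1)$ tensors in $S^2_0(V)$ with
\begin{equation}\label{eq entries}
\Ro(\vp_{ij},\vp_{ij})=\Ro(\psi_{ij},\psi_{ij})=
\begin{cases}2B_{ij},& i<j,\\ B_{ii},& i=j.\end{cases}
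\end{equation}
The trace of $\Ro$ on the span $E^+$ of $\mathcal E$ equals $S$.
\end{lemma}

\begin{proof}
The tensor $\Phi(X,Y)=X\odot Y-JX\odot JY$ is traceless. By \eqref{eq product}, the K\"ahler condition, and \eqref{eq bis}, its value $\Ro(\Phi(X,Y),\Phi(X,Y))$ equals
\begin{align*}
&4R(X,Y,X,Y)-4R(X,JX,JY,Y)-4R(X,JY,JX,Y)\\
&\qquad=4R(X,Y,X,Y)+4B(X,Y)+4R(X,JY,X,JY)=8B(X,Y).
\end{align*}
For $i\leq j$, consider
\[
\Phi(e_i,e_j)=e_i\odot e_j-Je_i\odot Je_j,\qquad
\Phi(e_i,Je_j)=e_i\odot Je_j+Je_i\odot e_j .
\]
No product of two basis vectors occurs in more than one of these tensors, so they are mutually orthogonal. Their squared length is $4$ if $i<j$ and $8$ if $i=j$. Let $\vp_{ij}$ and $\psi_{ij}$ be their normalizations. Then \eqref{eq entries} follows because $B(e_i,Je_j)=B_{ij}$. The entries add up to $2\sum_{i,j}B_{ij}=S$.
\end{proof}

\section{An Upper Bound for Partial Traces}

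The next lemma does not involve a complex structure.

\begin{lemma}\label{lemma top}
Suppose that $\Ro$ is $\alpha$-nonnegative. Let $\vp_1,\dots,\vp_p\in S^2_0(V)$ be orthonormal, where $0<N-\alpha<p$. Then
\begin{equation}\label{eq top}
\frac{N-\alpha}{p}\sum_{a=1}^p\Ro(\vp_a,\vp_a)\leq\frac{n+2}{2n}\,S .
\end{equation}
Equality forces the $p$ summands to coincide, and it is impossible if $\Ro$ is $\alpha$-positive.
\end{lemma}

\begin{proof}
Order the tensors so that the summands are nonincreasing. Complete them to an orthonormal basis $\vp_1,\dots,\vp_N$, and let $F$ be the attached function. Since $F$ is concave on $[0,p]$ and $F(0)=0$,
\[
\frac{N-\alpha}{p}\,F(p)\leq F(N-\alpha),
\]
with equality only if $F$ is linear on $[0,p]$. Definition \ref{def alpha}, applied to the reversed basis $\vp_N,\dots,\vp_1$, says that
\[
F(N-\alpha)\leq F(N),
\]
with strict inequality in the $\alpha$-positive case. Finally, $F(N)$ is given by \eqref{eq trace}.
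\end{proof}

From now on $R$ is K\"ahler and $m\geq2$. Then $N=(2m-1)(m+1)$ and $\frac{n+2}{2n}=\frac{m+1}{2m}<1$, and the numbers \eqref{eq Ak} satisfy
\begin{equation}\label{eq complement}
N-A_k=\frac{m+1}{2m}\,\bigl(m(m+1)-k\bigr).
\end{equation}

\begin{proposition}\label{prop key}
Let $1\leq k<m(m+1)$ be an integer, and suppose that $\Ro$ is $A_k$-nonnegative (respectively, $A_k$-positive). Then, in any orthonormal basis of $E^+$, any $k$ diagonal entries of $\Ro$ have nonnegative (respectively, positive) sum.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemma top} to the other $p=m(m+1)-k$ basis elements. By \eqref{eq complement}, the coefficients on the two sides of \eqref{eq top} are equal. So these $p$ entries add up to at most $S$ (respectively, less than $S$). By Lemma \ref{lemma entries}, all $m(m+1)$ entries add up to $S$.
\end{proof}

\section{Flatness}

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
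Suppose that $\Ro$ is $\alpha$-nonnegative with $\alpha\leq A_0$, so that $S\geq0$. Increasing $\alpha$ if necessary, we may assume $\alpha>m^2-1=N-m(m+1)$. Lemma \ref{lemma top}, applied to the whole set $\mathcal E$, gives
\[
\frac{N-\alpha}{m(m+1)}\,S\leq\frac{m+1}{2m}\,S=\frac{N-A_0}{m(m+1)}\,S .
\]
If $\alpha<A_0$, this forces $S=0$. So equality holds whether $\alpha<A_0$ or $\alpha=A_0$, and all the entries \eqref{eq entries} coincide. In particular,
\[
H(e_1)=B_{11}=\frac{S}{m(m+1)} .
\]
As $e_1$ can be any unit vector, $H$ is a nonnegative constant. If $\alpha<A_0$, the constant is zero. Then $R=0$, because a K\"ahler algebraic curvature operator is determined by $H$ \cite[Chapter IX, Proposition 7.1]{KN69}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm flat}]
Apply Theorem \ref{thm main}(1) at each point. By Schur's lemma \cite[Chapter IX, Theorem 7.5]{KN69}, if $m\geq2$ and $H$ depends only on the point of $M$, then $H$ is constant.
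\end{proof}

\section{Orthogonal Bisectional, Orthogonal Ricci, and Mixed Curvature}

\begin{proof}[Proof of Theorem \ref{thm main}(2)--(4)]
Apply Proposition \ref{prop key} to the following subsets of $\mathcal E$. The third column comes from \eqref{eq constants}, and the last from \eqref{eq entries} and \eqref{eq Ric}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|l}
\text{tensors} & k & A_k & \text{sum of the entries}\\ \hline
\vp_{11},\ \psi_{11} & 2 & \alpha_m & 2H(e_1)\\
\vp_{12},\ \psi_{12} & 2 & \alpha_m & 4B(e_1,e_2)\\
\vp_{1j},\ \psi_{1j}\quad(2\leq j\leq m) & 2m-2 & \beta_m & 4\Ric^\perp(e_1,e_1)\\
\vp_{1j},\ \psi_{1j}\quad(1\leq j\leq m) & 2m & \gamma_m & 4\Ric(e_1,e_1)-2H(e_1)
\end{array}
\]
Each sum is nonnegative (respectively, positive) when $\Ro$ is $A_k$-nonnegative (respectively, $A_k$-positive). Since the basis $\{e_i,Je_i\}$ is arbitrary, the theorem follows.
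\end{proof}

\begin{proof}[Proof of Theorem \ref{thm closed}]
As in \cite{Li23}, the passage to the global statement is by known results. A closed K\"ahler manifold of dimension $m\geq2$ with positive orthogonal bisectional curvature is biholomorphic to $\CP^m$, by Chen \cite{Che07} and Gu and Zhang \cite{GZ10}. So Theorem \ref{thm main}(2) gives the first assertion.

Next, let $a>0$ and $a+b\geq0$. A closed K\"ahler manifold with $a\Ric(X,X)+bH(X)>0$ for all unit vectors $X$ has $h^{p,0}=0$ for $1\leq p\leq m$, and is simply connected and projective. This is a theorem of Chu, Lee, and Tam \cite[Theorem 1.2]{CLT22}, and the case $(a,b)=(1,-1)$ is due to Ni \cite{Ni21}. Parts (3) and (4) of Theorem \ref{thm main} verify its hypothesis for $(1,-1)$ and $(2,-1)$.
\end{proof}

\section{The Calabi Curvature Operator}

Regard $\Rb$ as a self-adjoint operator and extend it complex linearly. It preserves $S^{2,0}=V^{1,0}\odot V^{1,0}$, because \eqref{eq product} vanishes when $u,v,x\in V^{1,0}$. Its restriction to $S^{2,0}$ is the \emph{Calabi curvature operator} $\mathcal C$ of \cite{CV60}; see \cite[Section 3]{BNPSW25}.

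\begin{proof}[Proof of Theorem \ref{thm Calabi}]
(1). The identity
\[
(X-\sqrt{-1}JX)\odot(Y-\sqrt{-1}JY)=\Phi(X,Y)-\sqrt{-1}\,\Phi(X,JY)
\]
shows that $E^+\otimes\C=S^{2,0}\oplus\overline{S^{2,0}}$. Hence $\Rb$ preserves $E^+$, and its eigenvalues there are those of $\mathcal C$ with doubled multiplicities. Now apply Proposition \ref{prop key} to an eigenbasis of $E^+$.

(2). We have $\frac12(m+1)(3m-2)=A_m$, so $\mathcal C$ is $\frac m2$-positive by part (1). A closed K\"ahler manifold with this property has the rational cohomology of $\CP^m$, by Broder, Nienhaus, Petersen, Stanfield, and Wink \cite[Theorem A]{BNPSW25}.

For sharpness we use the same example as they do, the quadric $Q^m$ with its symmetric metric, which has $b_m=2$ for even $m$. After scaling, $\mathcal C$ has the simple eigenvalue $2-m$, and all its other eigenvalues equal $2$ (see \cite{CV60} or \cite[Section 2]{EHL26}). Thus $S=2m^2$ by Lemma \ref{lemma entries}, and $\tr\Ro=m(m+1)$.

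A tensor $h\perp E^+$ is $J$-invariant, so $h=\sum\mu_i(e_i\otimes e_i+Je_i\otimes Je_i)$ in a suitable basis. Then $\Rb(h,h)=-2\sum\mu_i\mu_jB_{ij}\leq0$. Indeed, $\sum\mu_i\mu_jB_{ij}$ is the value on $\sum\mu_i\,e_i\wedge Je_i$ of the curvature operator on two-forms, which is nonnegative on a symmetric space of compact type.

So the largest eigenvalue of $\Ro$ is $2$, with multiplicity $m(m+1)-2\geq\frac12m(m+1)=N-A_m$. For $\alpha>A_m$, the $\alpha$ smallest eigenvalues therefore add up to
\[
m(m+1)-2(N-\alpha)=2(\alpha-A_m)>0 .
\]
Hence $\Ro$ is $\alpha$-positive on $Q^m$ for every $\alpha>A_m$.
\end{proof}

\end{document}
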